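\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{How often must a moving needle be recognized?\\ Short proofs for the detection of dynamically evolving signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the detection theorem of Castro and T\'anczos. A vector of length $n$ is either zero or has $s$ active components, each of which jumps with probability $p$ per time step. The theorem says that an adaptive procedure detects the signal from $O(n/s)$ noisy measurements once its amplitude is of order $1+\sqrt{p\log(n/s)}$. We prove this for the same procedure, budget and leading constant, under weaker assumptions, using only the Gaussian tail bound and Chebyshev's inequality. We also give short proofs of lower bounds. In the non-adaptive setting our bound holds for every $p$. In the adaptive setting we show that the original bound fails for large budgets, and we prove a replacement that implies it for $m\le 10^4n$ measurements.
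\end{abstract}

\section{Introduction}

Sparse signal detection asks whether a few items in a large collection are anomalous. An observer who inspects one item at a time can save effort by abandoning unpromising items early and staying with the others. This is less effective when the anomalies move, as a frequency-hopping transmitter does, since the evidence has to be gathered before the anomaly leaves.

\citet{CT} quantified this effect. Their main result (Theorem~3.1 there) is a performance guarantee for a procedure that runs a sequential test on one random component after another. They accompany it with lower bounds for non-adaptive and adaptive sensing (their Theorems~4.1 and~4.2). We write CT for their paper, and all our references are to its arXiv version.

\paragraph{Contributions:}
We give a simpler proof of the main theorem of CT. The original argument first finds a run of the test that meets a long-lived active component. To do so it counts the runs that start on an active component, applies Bernstein's inequality to this count, and uses the joint law and the median of the remaining lifetimes. A separate lemma then shows that such a run succeeds with probability close to one.

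None of these steps is needed. The verdicts of the runs are independent and identically distributed, so it is enough that the first run raises an alarm with probability at least $0.35\,s/n$. This number is the product of the chance $s/n$ of starting on an active component, the chance $1/2$ that it stays long enough, and the chance $0.7$ that the noise does not interfere. The geometric series behind the last factor also controls the measurement budget. Since no single run has to be reliable, the theorem comes out stronger: the additive term $\sqrt{2\log(4/\varepsilon)}$ becomes $\sqrt2$, and the assumption $s=o(n/\log^2n)$ becomes $s=o(n)$.

The remainder of the paper concerns lower bounds and is not used in that proof. We shorten the second moment arguments of CT by hiding part of the signal from the observer. This extends their non-adaptive bound to all $p$, as they conjectured. Their adaptive bound for $s=1$ cannot be reproved as stated, because it is false for large budgets (Proposition~\ref{prop:false}). Theorem~\ref{thm:adaptive} is a corrected version.

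\paragraph{Related work:}
The model and the procedure are those of CT, who built on distilled sensing \citep{HCN} and sequential thresholding \citep{MN}. We know of no proof of their theorem other than theirs. We keep three of its ingredients: the union bound under the null, the observation that the run lengths are i.i.d., and the tail sum for their mean.

Reducing a search to a single run is familiar for static, independent populations \citep{Lai,MTN}. The closest precedent for our argument is \citet{MTN}, who also use that each test only needs a miss probability bounded away from one. Our point is that this reasoning applies to a moving signal and a hard budget. Moving anomalies have also been studied under other objectives, for instance by \citet{NWH} and \citet{RMV}.

The lower bounds use the classical expression of a second moment through two copies of the signal \citep{IS}. Running an adaptive procedure on altered data, which usually agree with the true data, is the idea of the simulator of \citet{SJR}. Conditioning on the jump times, and cutting off lifetimes at a multiple of $1/p$, are ideas of CT.

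\paragraph{Organization:}
Section~\ref{sec:setup} fixes the model. Section~\ref{sec:upper} contains the whole proof of the main theorem. Section~\ref{sec:lower} treats lower bounds, and Section~\ref{sec:end} says what is left open.

\section{Problem setup}\label{sec:setup}

Write $[n]=\{1,\dots,n\}$ and $\rho=s/n$, where $1\le s\le n/2$. At time $t$ the signal equals $\mu>0$ on a set $S^{(t)}\subset[n]$ of active sites and vanishes elsewhere. The observer selects a site $A_t$ and receives
\[
Y_t=\mu\,\1\{A_t\in S^{(t)}\}+W_t,\qquad t\in[m],
\]
where the $W_t$ are i.i.d.\ standard normal. Under adaptive sensing $A_t$ is a function of $Y_1,\dots,Y_{t-1}$ and a random seed $U$. Under non-adaptive sensing it is a function of $U$ alone. The seed, the noise and the signal are independent.

\subsection{Signal dynamics}

The set $S^{(1)}$ is uniform among the subsets of size $s$. After each time step, every active component tosses its own coin and jumps with probability $p\in[0,1]$. The jumping components land on distinct sites, chosen uniformly outside the current support. For $s=1$, CT also use the variant in which the landing site is uniform on all of $[n]$. Our proofs cover both conventions. In both, the support is a Markov chain whose transition rule is invariant under permutations of $[n]$.

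\subsection{Testing if a signal is present}

Under $\P_0$ all supports are empty, and under $\P_1$ they evolve as above. A test $\Psi$ is a $\{0,1\}$-valued function of the seed and the observations, and its risk is
\[
R(\Psi)=\max\{\P_0(\Psi=1),\ \P_1(\Psi=0)\}.
\]

\section{A detection procedure}\label{sec:upper}

We first recall the procedure of CT. Given $\varepsilon\in(0,1)$ and an integer $T\ge6$, put
\begin{equation}\label{eq:param}
k=\lfloor\log(T/2)\rfloor,\qquad \lambda=\log\frac{T}{2\varepsilon},\qquad
t_j=\sqrt{\frac2j\Big(1+\frac{\log\lambda}{\lambda}\Big)\log\frac{2T}{\varepsilon}}\quad(j\in[k]).
\end{equation}

\begin{quote}
\textbf{Sequential Thresholding Test (one run).} Draw a fresh uniform site and measure it repeatedly. Let $\overline X_i$ be the average of the first $i$ measurements. Stop with ``No signal'' as soon as $\overline X_i\le t_k$, and with ``Signal'' as soon as $\overline X_i>t_i$. One of these happens by step $k$.

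\textbf{Detection algorithm.} Perform up to $T$ runs in succession. Set $\Psi=1$ if one of them reports ``Signal'' within the budget of $m$ measurements, and $\Psi=0$ otherwise.
\end{quote}

The following lemma bounds both error probabilities for fixed values of the parameters.

\begin{lemma}\label{lem:main}
Suppose that $m\ge2T$, $k^2\rho\le 2/5$, and $\mu\ge t_j+\sqrt2$ for some $j\in[k]$. Then
\[
\P_0(\Psi=1)\le\varepsilon,\qquad
\P_1(\Psi=0)\le\exp\big(-0.7\,T\rho\,(1-p)^{j-1}\big)+\frac{k^2}{T}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\overline W_i=(W_1+\dots+W_i)/i$, so that $\P(\overline W_i\ge x)\le\frac12e^{-ix^2/2}$ for $x\ge0$. From \eqref{eq:param} we have $1\le k\le\lambda$ and $it_i^2/2\ge\lambda+\log\lambda$. In particular $t_k\ge\sqrt2$. Under the null, a union bound over runs and steps gives
\[
\P_0(\Psi=1)\le Tk\,\frac{e^{-\lambda}}{2\lambda}\le\varepsilon .
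\]

Under the alternative, let all $T$ runs be carried out, regardless of the verdicts and the budget. The pairs (length, verdict) of the runs are i.i.d. Indeed, condition on the past and on the support at the start of a run. The run uses fresh noise and a fresh uniform site. By the Markov property and permutation invariance, the future activity of that site has the same law whatever we conditioned on.

So consider the first run. Let $N$ be its length and $q$ the probability that it reports ``Signal''. We bound both using
\begin{equation}\label{eq:series}
\sum_{i\ge1}\P\big(\overline W_i\le-\sqrt2\big)=\sum_{i\ge1}\P\big(\overline W_i\ge\sqrt2\big)\le\frac12\sum_{i\ge1}e^{-i}<0.3 .
\end{equation}
Suppose that the site is active at times $1,\dots,j$ and that $\overline W_i>-\sqrt2$ for all $i$. Then the first $j$ averages all exceed $t_j\ge t_k$, so the run reports ``Signal''. As signal and noise are independent,
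\[
q\ge 0.7\,\rho\,(1-p)^{j-1}.
\]
Next, $N>i$ requires $\overline X_i>t_k\ge\sqrt2$. In that case either $\overline W_i>\sqrt2$, or the site was active at one of the first $i$ times, which has probability at most $i\rho$. Hence
\[
\E_1N=1+\sum_{i=1}^{k-1}\P_1(N>i)\le1.3+k^2\rho/2\le3/2 .
\]
If $\Psi=0$, then either all $T$ runs report ``No signal'' or their total length exceeds $2T$. The first event has probability $(1-q)^T\le e^{-qT}$. Since $N\in[1,k]$ has variance at most $k^2/4$, Chebyshev's inequality bounds the probability of the second by $(Tk^2/4)/(T/2)^2=k^2/T$.
\end{proof}

\begin{theorem}\label{thm:upper}
Fix $\varepsilon\in(0,1/3)$ and $\tau>1$. Let $s=s_n=o(n)$ and let $p=p_n\in[0,1]$ be arbitrary. Take $T=\frac{9n}{2s}\log_2\frac3\varepsilon$, rounded to an integer, and $m\ge2T$. For all large $n$, the detection algorithm has $R(\Psi)\le\varepsilon$ whenever
\begin{equation}\label{eq:mu}
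\mu\ge\tau\sqrt{2\max\Big\{2p,\frac1{\log(n/s)}\Big\}\log(n/s)}+\sqrt2 .
\end{equation}
\end{theorem}

This contains Theorem~3.1 of CT, which assumes $s=o(n/\log^2 n)$ and has the larger term $\sqrt{2\log(4/\varepsilon)}$ in place of $\sqrt2$. Note that \eqref{eq:mu} does not involve $\varepsilon$. The factor $\log_2(3/\varepsilon)$ in the number of runs already pays for the confidence level.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $j=\min\{k,\lceil1/(2p)\rceil\}$, with $j=k$ if $p=0$. Then $(1-p)^{j-1}\ge1-p(j-1)\ge1/2$. As $n/s\to\infty$ we have $k\sim\log(n/s)$ and $t_1^2\sim2\log(n/s)$, and neither quantity depends on $p$. Thus $k^2\rho\to0$ and $k^2/T\to0$. Also $t_j^2=t_1^2/j\le t_1^2\max\{2p,1/k\}$, so \eqref{eq:mu} implies $\mu\ge t_j+\sqrt2$ for large $n$. Finally, $0.35\,T\rho\ge\log(3/\varepsilon)$. Lemma~\ref{lem:main} gives $\P_0(\Psi=1)\le\varepsilon$ and $\P_1(\Psi=0)\le\varepsilon/3+o(1)$.
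\end{proof}

\section{Lower bounds}\label{sec:lower}

The second moment of the likelihood ratio is inflated by rare signals that are measured many times. We hide the offending part of the signal, at a cost equal to the probability that the observer looks there.

Fix a procedure, padded to exactly $m$ measurements. Choose random \emph{visible} sets $V^{(t)}\subset S^{(t)}$ and side information $Z$ that includes the seed $U$. Let $V'$ be a copy of $V=(V^{(t)})_t$ that is conditionally independent of $V$ given $Z$. All these variables are jointly independent of the noise. Put
\[
b_t=\1\{A_t\in V^{(t)}\},\qquad b'_t=\1\{A_t\in V'^{(t)}\},\qquad K=\sum_{t\in[m]}b_tb'_t .
\]
Let $\Q_1$ be the law of the experiment in which the procedure receives $Y_t=\mu b_t+W_t$, and $\Q_2$ the law of the one in which it receives $Y_t=\mu(b_t+b_t')+W_t$.

\begin{lemma}\label{lem:hide}
If $R(\Psi)\le\varepsilon$ and $\Q_1(\exists t:A_t\in S^{(t)}\setminus V^{(t)})\le\delta\le1-2\varepsilon$, then
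\[
\E_{\Q_2}e^{\mu^2K}\ge1+4(1-2\varepsilon-\delta)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
With the same seed, signal and noise, the experiments $\P_1$ and $\Q_1$ agree until a hidden site is measured. Hence $\Q_1(\Psi=1)-\P_0(\Psi=1)\ge1-2\varepsilon-\delta$.

Draw $(Z,V,V')$ under $\P_0$ too, without letting the signal affect the observations. Given these variables, $b_t$ depends only on $Y_1,\dots,Y_{t-1}$. So the density of $\Q_1$ with respect to $\P_0$ is
\[
L_b=\exp\sum_t\big(\mu b_tY_t-\mu^2b_t^2/2\big),
\]
and likewise that of $\Q_2$ is $L_{b+b'}$. With $L=\E_0[L_b\mid Z,Y]$ we get
\[
2(1-2\varepsilon-\delta)\le\E_0|L-1|\le\sqrt{\E_0L^2-1}.
\]
Finally, $\E_0L^2=\E_0[L_bL_{b'}]=\E_0[L_{b+b'}e^{\mu^2K}]=\E_{\Q_2}e^{\mu^2K}$.
\end{proof}

\subsection{Non-adaptive sensing}

\begin{theorem}\label{thm:nonadaptive}
Suppose that a non-adaptive procedure has $R(\Psi)\le\varepsilon<1/2$.
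\begin{itemize}
\item[(i)] If $\varepsilon<1/4$, then for every $p\in[0,1]$,
\[
\mu^2\ge\frac{n}{2ms}\log\Big(1+\frac{2n}{s}(1-4\varepsilon)^2\Big).
\]
\item[(ii)] If the supports are independent over time, then
\[
\mu^2\ge\log\Big(1+\frac{n^2}{s^2m}\log\big(1+4(1-2\varepsilon)^2\big)\Big).
\]
\end{itemize}
\end{theorem}

For $m\asymp n/s$, part (i) shows that an amplitude of order $\sqrt{\log(n/s)}$ is necessary at every speed. This is the conjecture examined numerically in Section~5 of CT. Their Theorem~4.1(i) concerns $p=0$, and its proof gives $\frac{2n}{s^2}\log(\frac32-4\varepsilon)$ in place of $\frac{2n}{s}(1-4\varepsilon)^2$ (the statement has the smaller number $1/e$ for $3/2$). Our bound is stronger, since $\log(\frac32-x)\le\frac12-x\le(1-x)^2$. Part (ii) and its proof are those of CT, who treat the supports as independent when $p=1$.

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
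Take $Z=U$, which determines the design.

\emph{(i):} The number of measurements that hit the signal has mean $m\rho$. Hide the whole signal if this number exceeds $h=2m\rho$, and hide nothing otherwise. By Markov's inequality we may take $\delta=1/2$. Now $K\le h$ and $\E_{\Q_2}K\le m\rho^2$, so convexity gives
\[
\E_{\Q_2}e^{\mu^2K}\le1+\frac{m\rho^2}{h}\big(e^{\mu^2h}-1\big)=1+\frac\rho2\big(e^{2m\rho\mu^2}-1\big).
\]
By Lemma~\ref{lem:hide} the left side is at least $1+(1-4\varepsilon)^2$.

\emph{(ii):} Hide nothing, so that $\delta=0$. Then $K$ is binomial with parameters $m$ and $\rho^2$, and $\E_{\Q_2}e^{\mu^2K}\le\exp(m\rho^2(e^{\mu^2}-1))$. Apply Lemma~\ref{lem:hide}.
\end{proof}

\subsection{Adaptive sensing}

For $s=1$ and $p\ge8/m$, Theorem~4.2(ii) of CT asserts that $R(\Psi)\le\varepsilon$ forces
\begin{equation}\label{eq:CT}
\mu^2\ge\frac{p}{2c}\log\Big(1+\frac{p^2n^2}{4c^2m}\log\big((\tfrac54-4\varepsilon)^2+\tfrac12\big)\Big),\qquad c=6+3\log2 .
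\end{equation}
The derivation squares $\frac54-4\varepsilon$, so $\varepsilon\le5/16$ is implicit. The bound is vacuous when the inner logarithm is not positive.

The jumps cut $[m]$ into intervals, which we call \emph{sojourns}. The proof in CT rests on their Lemma~4.1, by which all sojourns have length at most $2c/p$ with probability above $1/4$. That lemma is incorrect: for $p=1/2$ the longest sojourn grows like $\log_2m$ \citep{ER}. We use instead that the observer is unlikely to \emph{meet} a long sojourn.

\begin{theorem}\label{thm:adaptive}
Suppose that an adaptive procedure has $R(\Psi)\le\varepsilon<1/2$.
\begin{itemize}
\item[(i)] For all $s$ and $p$, we have $\mu^2\ge\frac{2n}{sm}\log\frac1{4\varepsilon}$.
\item[(ii)] Let $s=1$, $n\ge3$ and $p>0$. For an integer $\ell\ge1$ put $\delta_\ell=\frac{m}{n-2}(1+\ell p)(1-p)^\ell$. If $\delta_\ell\le1-2\varepsilon$, then
\[
\mu^2\ge\frac1\ell\log\Big(1+\frac{(n-1)^2}{m}\log\big(1+4(1-2\varepsilon-\delta_\ell)^2\big)\Big).
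\]
\end{itemize}
\end{theorem}

Part (i) is Theorem~4.2(i) of CT. For completeness we include their proof, which follows \citet{Castro}.

\begin{remark}
Part (ii) implies \eqref{eq:CT} whenever $n\ge3$, $m\le10^4n$ and $\varepsilon\le5/16$. Take $\ell=\lfloor2c/p\rfloor$. Then $\ell p\ge15$, so $\delta_\ell\le3\cdot10^4\cdot16e^{-15}<0.15$ and $2(1-2\varepsilon-\delta_\ell)\ge\frac54-4\varepsilon\ge0$. Moreover $1/\ell\ge p/(2c)$ and $n-1\ge pn/(2c)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
\emph{(i):} Take $V=S$. Under $\P_0$ the design is independent of $V$, so Jensen's inequality bounds the Kullback--Leibler divergence between the two laws of $(U,Y)$ by $\KL(\P_0\|\P_1)\le-\E_0\log L_b=m\rho\mu^2/2$. Now use $R(\Psi)\ge\frac14e^{-\KL(\P_0\|\P_1)}$, which holds for every test \citep[Theorem~2.2]{Tsy}.

\emph{(ii):} Let $Z$ consist of the seed and the jump times, and hide the sojourns longer than $\ell$.

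We first show that $\delta=\delta_\ell$ is admissible. The sojourn containing a given time $t$ has length at most $1+G+G'$, where $G$ and $G'$ count the steps without a jump before and after $t$. These are independent, with $\P(G=i)=\P(G'=i)=p(1-p)^i$ for $i\ge0$. The sojourn is therefore hidden with probability at most $\P(G+G'\ge\ell)=(1+\ell p)(1-p)^\ell$. Under $\Q_1$, the site of a hidden sojourn has no influence on the design. Given $Z$, the noise and the sites of all other sojourns, it is uniform on at least $n-2$ values. It thus equals $A_t$ with probability at most $1/(n-2)$, and we sum over $t$.

We now bound the second moment. Let $K_I\le\ell$ be the contribution of a sojourn $I$ to $K$, and let $x,x'$ be the sites of the two copies during $I$. Under $\Q_2$, condition on $Z$, the noise and the earlier sites of both copies. This determines the set $B$ of at most $|I|$ sites that the procedure would measure during $I$ if it received pure noise there. If $x=x'\notin B$, then it does receive pure noise. So $K_I>0$ requires $x=x'\in B$, an event of conditional probability at most $|I|/(n-1)^2$. Conditioning on the sojourns in turn gives
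\[
\E_{\Q_2}\big[e^{\mu^2K}\mid Z\big]\le\prod_I\Big(1+\frac{|I|\,(e^{\ell\mu^2}-1)}{(n-1)^2}\Big)\le\exp\Big(\frac{m\,(e^{\ell\mu^2}-1)}{(n-1)^2}\Big).
\]
Lemma~\ref{lem:hide} completes the proof.
\end{proof}

Some restriction on $m$ in \eqref{eq:CT} is unavoidable, as the next result shows.

\begin{proposition}\label{prop:false}
Let $s=1$, $p=1/2$, $\varepsilon=1/10$ and $m=rn$, where $r=r_n\to\infty$ and $r\le\sqrt n$. The infimum of the values of $\mu^2$ for which risk $\varepsilon$ is attainable has order $\log n/\log r$. The right side of \eqref{eq:CT} has order $\log n$, so \eqref{eq:CT} fails for large $n$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
For the upper bound, use Lemma~\ref{lem:main} with $T=\lfloor m/2\rfloor$ and $j=\lceil\frac12\log_2r\rceil$, which is at most $k$ for large $n$. Here $T\rho\,2^{-(j-1)}\ge\sqrt r/3\to\infty$, while $(t_j+\sqrt2)^2=O(\log n/\log r)$. For the lower bound, use Theorem~\ref{thm:adaptive}(ii) with $\ell=\lceil2\log_2r\rceil$. Then $\delta_\ell\to0$ and $(n-1)^2/m\ge\sqrt n/4$.
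\end{proof}

\section{Final remarks}\label{sec:end}

The detection theorem of CT needs only two facts about a single run: its mean length is below two, and it raises an alarm with probability of order $s/n$. Repetition does the rest. Their conclusion that the procedure is near-optimal for $s=1$ and $m\asymp n$ also stands, by Theorem~\ref{thm:adaptive} with $\ell$ a large multiple of $1/p$. Two questions are not settled here.

\medskip
\noindent\textbf{Several active components:} Conjecture~4.1 of CT extends \eqref{eq:CT} to all $s$. By Proposition~\ref{prop:false} it needs a restriction on $ms/n$. We have not proved the restricted version for $s>1$.

\medskip
\noindent\textbf{Larger budgets:} in Proposition~\ref{prop:false} the observer gains by waiting for an unusually long sojourn. We determined the order of this gain only for $p=1/2$ and $s=1$, and we did not find the sharp constant.

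\end{document}
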